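\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gro}{growth}
\DeclareMathOperator{\gkdim}{GKdim}
\renewcommand{\k}{\Bbbk}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cF}{\mathscr F}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cX}{\mathscr X}
\newcommand{\sy}[1]{\langle #1\rangle}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
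\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Galois orders and invariant divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Hartwig's criterion for Galois orders. If the underlying group is virtually abelian and has no periodic prime divisors, then a Galois ring is an order exactly when its generators preserve a divisor, possibly of infinite support. For the lattice $\bZ^n$ acting by shifts on $\k[x_1,\dots,x_n]$ it follows that every Galois order becomes principal after conjugation by a product of gamma functions. In this case the Galois orders are also exactly the Galois rings of Gelfand-Kirillov dimension $2n$, and all other Galois rings have dimension at least $2n+1$. We obtain corresponding results for $q$-shifts and in the presence of central parameters.
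\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\La$ be a normal finitely generated domain over an algebraically closed field $\k$ of characteristic $0$, and $L$ its field of fractions. Let $G\subset\Aut_\k\La$ be a finite group, and $\cM\subset\Aut_\k\La$ a group normalized by $G$ with $\cM\cap G=\{e\}$. Put
\[
\Ga=\La^G,\qquad K=L^G,\qquad W=\cM\rtimes G,\qquad \cK=(L*\cM)^G .
\]
An element $u=\sum u_m m$ of $\cK$ acts on $K$ as a difference operator, $u(f)=\sum u_m\,m(f)$. The Gelfand-Tsetlin formulae realize $U(\mathfrak{gl}_n)$ as a ring of such operators. This led Futorny and Ovsienko to the following notions.

\begin{definition}[\cite{FO}]
A \emph{Galois ring} is a subring $U\subset\cK$ which contains $\Ga$, is finitely generated over $\Ga$ and satisfies $KU=UK=\cK$. It is a \emph{Galois order} if it meets every finite dimensional left (right) $K$-subspace of $\cK$ in a finitely generated left (right) $\Ga$-module.
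\end{definition}

The main criterion of \cite{FO} says that $U$ is a Galois order if and only if the ring $U_e=U\cap K$ equals $\Ga$. This condition involves all words in the generators of $U$, and it does not tell us what Galois orders look like. Hartwig \cite{H} found a condition on the generators alone: if they map $\Ga$ into itself, then $U$ is a Galois order. Such orders are called \emph{principal}, and much of the later theory is developed for them, see for instance \cite{H,We}. Hartwig's condition is only sufficient. The question whether every Galois order is principal was recently answered in the negative by Schwarz \cite[Section 5]{Sch}.

Our aim is to find a condition on the generators which is necessary as well. By a \emph{prime} we always mean a height one prime $P$ of $\La$, and $v_P:L^*\to\bZ$ is its normalized valuation. A prime is \emph{periodic} if its $W$-orbit is finite and \emph{wandering} otherwise. Let $\cX$ be the set of wandering primes.

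\begin{definition}\label{def-divisor}
A \emph{divisor} is a $G$-invariant function $E:\cX\to\bZ$ with $E(P)\in v_P(K^*)$ for all $P$. Its support may be infinite. An element $u\in\cK$ \emph{preserves} $E$ if for all $P\in\cX$ and $f\in K$
\[
v_{m^{-1}P}(f)\ge E(m^{-1}P)\ \text{ whenever } u_m\neq0\quad\Longrightarrow\quad v_P(u(f))\ge E(P).
\]
\end{definition}

The most complete results concern the following data. They include those of $U(\mathfrak{gl}_n)$, of the finite $W$-algebras of type $A$ \cite{FMO}, of $U_q(\mathfrak{gl}_n)$ \cite{H} and of the spherical Coulomb branch algebras with $\hbar=1$ \cite{We}.

\begin{definition}\label{def-lattice}
Let $R$ be a factorial finitely generated $\k$-domain. A Galois ring is \emph{of lattice type} if $\cM\simeq\bZ^n$ is generated by $R$-linear automorphisms $\sigma_1,\dots,\sigma_n$ of one of the following two kinds.
\begin{itemize}
\item \emph{Additive case:} $\La=R[x_1,\dots,x_n]$ and $\sigma_i(x_j)=x_j+\delta_{ij}$.
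\item \emph{Multiplicative case:} $\La=R[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $\sigma_i(x_j)=q^{\delta_{ij}}x_j$, where $q\in\k^*$ is not a root of unity.
\end{itemize}
No further condition is imposed on $G$.
\end{definition}

We prove the following.

\begin{itemize}
\item Let $\cM$ be virtually abelian. Then $U$ preserves a divisor if and only if $U_e$ has no poles at wandering primes (Theorem \ref{thm-divisor}). If there are no periodic primes, then \emph{$U$ is a Galois order if and only if its generators preserve a divisor}. Hartwig's condition is the case $E=0$.

\item In the additive case with $R=\k$, \emph{every Galois order is carried onto a principal one by an automorphism of $\cK$ which is the identity on $K$}. For general $R$ this holds after inverting one central element. The same is true in the multiplicative case if $\Ga$ is factorial (Theorem \ref{thm-principal}).

\item A Galois ring of lattice type is an order if and only if it has a nonzero module which is finitely generated and torsion free over $\Ga$. This is again equivalent to a condition on the generators (Theorem \ref{thm-module}).

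\item The inequality $\gkdim U\ge\gkdim\Ga+\gro(\cM)$ of \cite[Theorem 6.1]{FO} is an equality for every Galois order of lattice type. For a Galois ring of lattice type, equality holds exactly when $U$ becomes an order after inverting a central element of $\Ga$. Otherwise the two sides differ by at least $1$ (Theorem \ref{thm-gk} and Corollary \ref{cor-gk}).
\end{itemize}
The Gelfand-Kirillov dimension of Galois rings was recently revisited in \cite{FHJS}, where it is computed for several families, among them $U_q(\mathfrak{gl}_n)$ and the spherical Coulomb branch algebras.

The criterion of \cite{FO}, which we use, holds for an arbitrary group $\cM$. Our stronger conclusions do not. Section \ref{sec-examples} shows that virtual commutativity, the central localization and the lattice hypothesis in the dimension formula cannot be omitted. We do not treat monoids which are not groups.

Several of our tools come from earlier work. The operators \eqref{eq-poly} are those of \cite[Lemma 5.2]{FO}, and Lemma \ref{lem-bounded} is a local form of the proof of \cite[Theorem 5.2]{FO}. The decomposition into $P$-classes is an analogue, at the generic point of a divisor, of the weight decompositions in \cite{DFO,We}. Formal gamma symbols were used by Rains \cite{Ra} to twist algebras of difference-reflection operators, and Proposition \ref{prop-gamma} is close in spirit to the Ore-Sato theorem on hypergeometric terms (see \cite{AP}). The extra growth caused by poles along an infinite orbit is familiar from localizations of the Weyl algebra \cite[Chapter 4]{KL}.

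\section{Preliminaries}

We keep the notation of the introduction, and $U$ is always a Galois ring. Since $U$ is finitely generated over $\Ga$, the group $\cM$ is finitely generated. ``Almost all'' means all but finitely many.

\subsection{Galois rings}
For $x=\sum x_m m\in L*\cM$ put $\supp x=\{m\mid x_m\ne0\}$ and $x(f)=\sum x_m\,m(f)$, $f\in L$. Then $(xy)(f)=x(y(f))$. The element $x$ lies in $\cK$ if and only if $x_{gmg^{-1}}=g(x_m)$ for all $g\in G$, $m\in\cM$. Let $\cO_m$ be the set of $G$-conjugates of $m$ and $[m]=\sum_{t\in\cO_m}t$. Since $KU=\cK$, we can fix elements
\begin{equation}\label{eq-gm}
0\ne\ga_m\in\Ga\quad\text{with}\quad \ga_m[m]\in U\qquad(m\in\cM).
\end{equation}
Distinct elements of $\cM$ have distinct restrictions to $\Ga$, because $\cM\cap G=\{e\}$. By Dedekind's lemma these restrictions are linearly independent over $L$. We also use freely that $\Ga$ is not a finite union of proper $\k$-subspaces.

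Since $\Ga$ is normal and $\cM$ preserves $\La$, the criterion of Futorny and Ovsienko takes the following form.

\begin{theorem}[{\cite[Proposition 5.1 and Theorem 5.2]{FO}}]\label{thm-FO}
A Galois ring $U$ is a Galois order if and only if $U_e=\Ga$.
\end{theorem}

\subsection{Valuations and inertia}
We have $v_{wP}(w(f))=v_P(f)$ for $w\in W$. Two primes induce equivalent valuations on $K$ if and only if they are $G$-conjugate. The valuation ring of $v_P$ in $K$ is $\Ga_{P\cap\Ga}$. The \emph{inertia group} of $P$ is
\[
I_P=\{w\in W\mid w(a)-a\in P\text{ for all }a\in\La\}.
\]
It fixes $P$, and $I_{wP}=wI_Pw^{-1}$. As the residue characteristic is $0$, every finite subgroup $J\subset W$ satisfies
\begin{equation}\label{eq-ram}
v_P\big((L^J)^*\big)=|J\cap I_P|\,\bZ ,
\end{equation}
see \cite[Chapter I, \S7]{Se}.

Call $m,m'\in\cM$ \emph{$P$-equivalent} if $m(\ga)-m'(\ga)\in P$ for all $\ga\in\Ga$. The equivalence classes are called \emph{$P$-classes}. For a $P$-class $C$ and $x\in L*\cM$ put $x_C=\sum_{m\in C}x_m m$. If $p=\sum p_iT^i\in L[T]$ and $\ga\in\Ga$, then
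\begin{equation}\label{eq-poly}
\sum_i p_i\,x\,\ga^i=\sum_m p(m(\ga))\,x_m m .
\end{equation}
When $\cM$ is virtually abelian, we fix a free abelian subgroup $A\subset\cM$ which is normal and of finite index in $W$.

\begin{lemma}\label{lem-classes}
\begin{enumerate}
\item If $m$ and $m'$ are $P$-equivalent, then $m'\in I_PmG$. In particular $m^{-1}P$ and $m'^{-1}P$ are $G$-conjugate.
\item Two distinct elements of $\cM$ are $P$-equivalent for only finitely many $P$.
\item If $C$ is a $P$-class, then $x_C\in\La_P\,x\,\Ga$. If $m\in C$ and $\ga\in\Ga\setminus m^{-1}P$, then $x_C\ga^{-1}\in\La_P\,x_C\,\Ga$.
\item If $\cM$ is virtually abelian and $P$ is wandering, then $I_P$ and all $P$-classes are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Two homomorphisms from $\La$ to a field which agree on $\La^G$ differ by an element of $G$ \cite[Chapter V, \S2, no.~2]{B}. Hence there is $g\in G$ with $m'(a)\equiv mg(a)\pmod P$ for all $a\in\La$. This gives (1). Statement (2) holds because a nonzero element $m(\ga)-m'(\ga)$ lies in finitely many primes.

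For (3) choose $\ga\in\Ga$ such that $t(\ga)-t'(\ga)\notin P$ for all inequivalent $t,t'\in\supp x$. The polynomials
\[
\prod_{t\in\supp x\cap C}(T-t(\ga))\qquad\text{and}\qquad\prod_{t\in\supp x\setminus C}(T-t(\ga))
\]
are comaximal in $\La_P[T]$. Take $p\in\La_P[T]$ congruent to $1$ modulo the first and to $0$ modulo the second. Then \eqref{eq-poly} equals $x_C$. Now let $\ga$ be any element of $\Ga\setminus m^{-1}P$, and let $p$ be the first polynomial formed with this $\ga$. Its constant term is a unit of $\La_P$, and $\sum p_ix_C\ga^i=0$. Multiplying on the right by $\ga^{-1}$ gives the second claim.

In (4) let $s\in I_P\cap A$. Since $A$ is abelian, $s\in I_Q$ for all $Q$ in the infinite set $AP$. So for each $a\in\La$ the element $s(a)-a$ lies in infinitely many primes, and $s=e$. Thus $I_P$ embeds in $W/A$, and the classes are finite by (1).
\end{proof}

\begin{lemma}\label{lem-bounded}
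Suppose that the $P$-class of $e$ is finite and $U_e\subset\La_P$. Then for each $m\in\cM$ the numbers $v_P(u_m)$, $u\in U$, are bounded below.
\end{lemma}

\begin{proof}
If $S\subset\cM$ is finite and $G$-stable and $\ga\in\Ga$, then $p=\prod_{t\in S}(T-t(\ga))$ lies in $\Ga[T]$. The corresponding operation \eqref{eq-poly} maps $U$ into itself and removes $S$ from the support.

Let $S_0$ be the finite set of $G$-conjugates of the elements $t\ne e$ which are $P$-equivalent to $e$. Fix $\ga'\in\Ga$ with $\delta=\prod_{t\in S_0}(\ga'-t(\ga'))\ne0$. Given $u\in U$, put $S=\supp u\setminus(S_0\cup\{e\})$ and choose $\ga\in\Ga$ with $\eta=\prod_{t\in S}(\ga-t(\ga))\notin P$. Applying the operations for $(S_0,\ga')$ and $(S,\ga)$ to $u$, we get $\delta\eta u_e\in U_e$. Hence $v_P(u_e)\ge-v_P(\delta)$.

For general $m$ put $b=\ga_{m^{-1}}[m^{-1}]\in U$. For $\ga\in\Ga$ we have
\[
(u\ga b)_e=\sum_{t\in\cO_m}u_t\,t(\ga_{m^{-1}})\,t(\ga).
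\]
By Dedekind's lemma there are finitely many $\ga^{(i)}\in\Ga$ and $l_i\in L$, independent of $u$, such that $u_m=\sum_il_i\,(u\ga^{(i)}b)_e$. So the claim follows from the case $m=e$.
\end{proof}

\section{Characterization of Galois orders}

\textit{In this section $\cM$ is virtually abelian.}

\subsection{The ring of a divisor}

\begin{lemma}\label{lem-preserve}
For a divisor $E$ and $u\in\cK$ the following are equivalent.
\begin{enumerate}
\item $u$ preserves $E$.
\item For each $P\in\cX$ there is a finite set $S\subset\cX$ such that $v_P(u(f))\ge E(P)$ for all $f\in K$ which satisfy $v_Q(f)\ge E(Q)$, $Q\in S$.
\item If $P\in\cX$, $C$ is a $P$-class, $m\in C$, and $f\in K$ satisfies $v_{m^{-1}P}(f)\ge E(m^{-1}P)$, then $v_P(u_C(f))\ge E(P)$.
\end{enumerate}
The elements which preserve $E$ form a subring $\cK_E\subset\cK$ containing $\Ga$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by summation over the classes. Assume (2), and let $f$ be as in (3). By weak approximation there is $f'\in K$ with $v_Q(f')\ge E(Q)$ for all $Q\in S$ and with $v_{m^{-1}P}(f-f')$ as large as we wish. Since $u_C\in\La_Pu\Ga$, we have $v_P(u_C(f'))\ge E(P)$. By Lemma \ref{lem-classes}(1), $v_P(t(f-f'))=v_{m^{-1}P}(f-f')$ for every $t\in C$. So we can arrange that $v_P(u_C(f-f'))\ge E(P)$, and (3) follows. Finally, condition (2) holds on $\Ga$ and is stable under sums and products.
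\end{proof}

Thus $U\subset\cK_E$ as soon as the generators of $U$ over $\Ga$ preserve $E$. We then say that $U$ preserves $E$.

\begin{remark}
If all primes are wandering, then $\cK_0$ is Hartwig's standard order $\{u\in\cK\mid u(\Ga)\subset\Ga\}$. Indeed, $\cK_0$ preserves $\Ga$ by normality. Conversely, if $u(\Ga)\subset\Ga$, then Lemma \ref{lem-classes}(3) gives $u_C(\Ga_{m^{-1}P\cap\Ga})\subset\La_P$ for $m\in C$. This is condition (3) for $E=0$.
\end{remark}

\begin{lemma}\label{lem-almost}
If $U$ preserves $E$ and $w\in W$, then $E(wP)=E(P)$ for almost all $P\in\cX$.
\end{lemma}

\begin{proof}
Let $m\in\cM$ and $u=\ga_m[m]$. For almost all $P$ we have $\ga_m\notin P$ and $u_C=\ga_m m$, where $C$ is the $P$-class of $m$. For these $P$, Lemma \ref{lem-preserve}(3) gives $E(m^{-1}P)\ge E(P)$. The same argument for $m^{-1}$ gives the reverse inequality for almost all $P$. Since $E$ is $G$-invariant, the lemma follows.
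\end{proof}

\subsection{Existence of an invariant divisor}

\begin{theorem}\label{thm-divisor}
A Galois ring $U$ preserves a divisor if and only if $U_e\subset\La_P$ for all $P\in\cX$. The divisor can then be chosen to vanish outside finitely many $W$-orbits.
\end{theorem}

\begin{proof}
If $a\in K$ preserves $E$, take $f\in K$ with $v_P(f)=E(P)$ in Definition \ref{def-divisor}. This gives $v_P(a)\ge0$.

Conversely, let $U_e\subset\La_P$ for all $P\in\cX$. The condition in Definition \ref{def-divisor} concerns each $W$-orbit separately. On almost all orbits the coefficients of a finite set of generators of $U$ have no poles, and there the generators satisfy the condition with $E=0$. It remains to construct $E$ on a single orbit $WQ\subset\cX$. Consider the $\La_Q$-$U$-bimodule
\[
\cN=\La_QU\subset L*\cM .
\]
For a $Q$-class $C$ let $\cN_C$ be the set of elements of $\cN$ supported in $C$.

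\begin{step}\label{step-1}
We have $\cN=\bigoplus_C\cN_C$. For each $C$ the valuations $v_Q$ of the coefficients of elements of $\cN_C$ are bounded below. If $m\in C$, then $\cN_C$ is stable under right multiplication by $\Ga_{m^{-1}Q\cap\Ga}$ and contains $lm$ for some $l\in L^*$.
\end{step}

The decomposition and the stability follow from Lemma \ref{lem-classes}(3). The bound follows from Lemmas \ref{lem-classes}(4) and \ref{lem-bounded}. For the last claim choose $\ga\in\Ga$ whose images under $\cO_m$ are distinct, and apply \eqref{eq-poly} to $\ga_m[m]$ with $p=\prod_{t\in\cO_m\setminus\{m\}}(T-t(\ga))$.

\begin{step}\label{step-2}
Let $H=\St_A(Q)$. After replacing $Q$ by a suitable prime in $AQ$, we have $h\cN=\cN$ for all $h\in H$.
\end{step}

Since $A$ is abelian, such a replacement does not change $H$. Let $H_1=H_1^{-1}$ be a finite generating set of $H$. The set $AQ$ is infinite. So by Lemma \ref{lem-classes}(2) we may assume, for every $h\in H_1$, that $\ga_h\notin Q$ and that $h$ is not $Q$-equivalent to any other element of $\cO_h$. Then $\ga_hh$ is a component of $\ga_h[h]\in\cN$ in the decomposition of Step \ref{step-1}, so $h\in\cN$. As $hQ=Q$, we get $h\cN=\La_QhU\subset\cN$. The same holds for $h^{-1}$, which proves the claim.

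\smallskip
For $P\in WQ$ put $\cM_P=\{m\in\cM\mid m^{-1}Q\in GP\}$. This is a nonempty union of $Q$-classes. Define
\[
\cN_P=\bigoplus_{C\subset\cM_P}\cN_C,\qquad
\Omega_P=\{f\in K\mid x(f)\in\La_Q\ \text{ for all }x\in\cN_P\}.
\]

\begin{step}
There is $E(P)\in v_P(K^*)$, depending only on $GP$, such that $\Omega_P=\{f\in K\mid v_P(f)\ge E(P)\}$.
\end{step}

By Step \ref{step-1}, $\Omega_P$ is a module over the discrete valuation ring $\Ga_{P\cap\Ga}$. We have to show that it is neither $K$ nor $0$. Note that $v_Q(m(f))=v_P(f)$ for $m\in\cM_P$ and $f\in K$. Since $\cN_P$ contains an element $lm\neq0$, we have $\Omega_P\ne K$.

The set $\cM_P$ is a finite union of cosets $\St_\cM(Q)m$, and $H$ has finite index in $\St_\cM(Q)$. Left multiplication by $H$ permutes the $Q$-classes. Hence there are finitely many classes $C_i\subset\cM_P$ such that every class in $\cM_P$ has the form $hC_i$, $h\in H$. By Step \ref{step-2}, $\cN_{hC_i}=h\cN_{C_i}$. Moreover $(hx)(f)=h(x(f))$ lies in $\La_Q$ if and only if $x(f)$ does. So $\Omega_P$ is already defined by the finitely many modules $\cN_{C_i}$. Their coefficients have bounded poles at $Q$, hence $\Omega_P$ contains every $f$ with $v_P(f)$ large enough.

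\begin{step}
Every $u\in U$ satisfies the condition of Definition \ref{def-divisor} at every $P\in WQ$.
\end{step}

Suppose that $f\in\Omega_{t^{-1}P}$ for all $t\in\supp u$, and let $x\in\cN_P$. If $m^{-1}Q=gP$ with $g\in G$, and $t\in\supp u$, then $(mt)^{-1}Q=g\,(g^{-1}tg)^{-1}P$ and $g^{-1}tg\in\supp u$. Since $xu\in\cN$, it follows that $xu\in\sum_{t\in\supp u}\cN_{t^{-1}P}$. Therefore $x(u(f))=(xu)(f)\in\La_Q$. Thus $u(f)\in\Omega_P$, and the theorem is proved.
\end{proof}

Together with Theorem \ref{thm-FO} this gives the following criterion.

\begin{corollary}\label{cor-criterion}
Suppose that there are no periodic primes. A Galois ring is a Galois order if and only if its generators over $\Ga$ preserve a common divisor.
\end{corollary}

\subsection{Modules attached to a divisor}
A divisor of infinite support need not define a nonzero submodule of $K$. We therefore let $\cK$ act on other spaces. Let $V$ be a finite dimensional $L$-space with a semilinear action of $W$. Then $V^G$ is a $\cK$-module under $u\cdot y=\sum u_m\,m(y)$. We call $V$ \emph{unramified} if it is equipped with functions $v_P:V\to\bZ\cup\{\infty\}$, $P\in\cX$, such that
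\begin{itemize}
\item $v_{wP}(w(y))=v_P(y)$ for all $w\in W$, $y\in V$;
\item for each $P$ there is a basis $\{b_i\}$ of $V$ consisting of $I_P$-invariant vectors, for which $v_P(\sum y_ib_i)=\min_i v_P(y_i)$.
\end{itemize}

\begin{proposition}\label{prop-module}
If $V$ is unramified and $U$ preserves $E$, then
\[
V(E)=\{y\in V^G\mid v_P(y)\ge E(P)\text{ for all }P\in\cX\}
\]
is a $U$-submodule of $V^G$.
\end{proposition}

\begin{proof}
Let $u\in U$, $y\in V(E)$, $P\in\cX$, and let $C$ be a $P$-class. It is enough to show that $v_P(u_C\cdot y)\ge E(P)$. Fix $m_0\in C$ and put
\[
P'=m_0^{-1}P,\qquad I=I_P,\qquad J=I\cap m_0Gm_0^{-1}.
\]
Write each $m\in C$ as $s_mm_0g_m$ with $s_m\in I$, $g_m\in G$. The operator $\xi=\sum_{m\in C}u_ms_m$ on $L$ is $L^I$-linear, and $\xi(m_0(f))=u_C(f)$ for $f\in K$. Expand $m_0(y)=\sum y_ib_i$ in the basis attached to $P$. This vector is $J$-invariant, so $y_i\in L^J$. Also $v_P(y_i)\ge v_{P'}(y)\ge E(P')$ and $u_C\cdot y=\sum\xi(y_i)b_i$. So it suffices to prove that
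\[
a\in L^J,\quad v_P(a)\ge E(P')\quad\Longrightarrow\quad v_P(\xi(a))\ge E(P).
\]

By \eqref{eq-ram}, $v_{P'}(K^*)=|J|\bZ$. Choose $f_j\in K$ with $v_{P'}(f_j)=E(P')+j|J|$ for $0\le j<[I:J]$. The elements $m_0(f_j)$ lie in $L^J$, and their valuations at $P$ are distinct modulo $|I|\bZ=v_P((L^I)^*)$. Hence they form a basis of $L^J$ over $L^I$. Write $a=\sum a_jm_0(f_j)$ with $a_j\in L^I$. The nonzero terms have distinct valuations, so each has valuation at least $E(P')$. This gives $v_P(a_j)\ge-j|J|>-|I|$, hence $v_P(a_j)\ge0$. Now $\xi(a)=\sum a_ju_C(f_j)$, and Lemma \ref{lem-preserve}(3) applies.
\end{proof}

\section{Galois orders of lattice type}

\textit{In this section $U$ is of lattice type.} Let $F$ be the field of fractions of $R$ and $\La_F=F\otimes_R\La$. Since $\La^\cM=R$, the group $W$ preserves $R$, and $R^G$ is central in $\cK$.

\subsection{Orbits of primes}
For $\alpha\in\Hom(\cM,\bZ)=\bZ^n$ put $y_\alpha=\sum\alpha_ix_i$ in the additive case and $y_\alpha=\prod x_i^{\alpha_i}$ in the multiplicative case. Then $m(y_\alpha)=y_\alpha+\alpha(m)$, respectively $m(y_\alpha)=q^{\alpha(m)}y_\alpha$. For $w\in W$ put $(w\alpha)(m)=\alpha(w^{-1}mw)$. The difference, respectively the ratio, of $w(y_\alpha)$ and $y_{w\alpha}$ is $\cM$-invariant. Hence
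\begin{equation}\label{eq-affine}
w(y_\alpha)\in y_{w\alpha}+R,\qquad\text{respectively}\qquad w(y_\alpha)\in R^*y_{w\alpha}.
\end{equation}
Let $\rk P$ be the rank of the abelian group $\cM/\St_\cM(P)$.

\begin{lemma}\label{lem-orbits}
\begin{enumerate}
\item If $P\cap R\ne0$, then $P=\pi_P\La$ for a prime element $\pi_P\in R$, and every $P$-class has one element. In particular $P$ is $\cM$-stable.
\item If $P\cap R=0$, then $P$ is wandering and $I_P$ acts trivially on $R$.
\item If $\rk P=1$, then $P\La_F$ is generated by an irreducible polynomial in $F[y_\alpha]$, where $\alpha$ is either of the two primitive vectors vanishing on $\St_\cM(P)$.
\item If $\rk P\ge2$, then $I_P=\{e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $P$ contains a prime element of $R$, which remains prime in $\La$. If $m$ and $m'$ are $P$-equivalent, then $m^{-1}m'$ fixes the image of $\Ga$ in $\La/P$ pointwise. The domain $\La/P$ is finite over this image, so $m^{-1}m'$ has finite order on it. But the torsion free group $\cM$ acts faithfully on $\La/P$. Hence $m=m'$.

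Let $P\cap R=0$. Then $R$ embeds in $\La/P$, so $I_P$ acts trivially on $R$. Write $P\La_F=\vi\La_F$, where in the multiplicative case $\vi$ has constant term $1$. For $h\in\St_\cM(P)$ the element $h(\vi)$ is a unit multiple of $\vi$. It has the same top degree part as $\vi$, respectively the same set of monomials and the same constant term. So $h(\vi)=\vi$. Therefore $\vi$ is a polynomial in those $y_\alpha$ for which $\alpha$ vanishes on $\St_\cM(P)$. Since $\vi$ is not a unit, (2) and (3) follow.

Finally, let $P\cap R=0$ and $e\ne s\in I_P$. Then $s(x_i)\ne x_i$ for some $i$. By \eqref{eq-affine}, $P$ contains a nonzero element of the form $y_\beta+r$, respectively $ry_\beta-1$, with $r\in R$. The subgroup $\ker\beta\subset\cM$ permutes the finitely many primes containing this element. Hence $\rk P\le1$.
\end{proof}

\subsection{Gamma symbols}
Let $\cL$ be the set of pairs $\la=(\alpha,\vi_\la)$, where $\alpha$ is primitive and $\vi_\la\in F[y_\alpha]$ is irreducible. We require $\vi_\la$ to be monic in the additive case and to have constant term $1$ in the multiplicative case. The element $\vi_\la$ is prime in $\La_F$ and defines a prime $P_\la\in\cX$. By \eqref{eq-affine}, $W$ acts on $\cL$.

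Put $\la[j]=m\la$, where $m\in\cM$ is any element with $\alpha(m)=j$. This defines an action of $\bZ$ on $\cL$ which commutes with $W$. We call its orbits \emph{strings}. The primes $P_{\la[j]}$, $j\in\bZ$, form an infinite $\cM$-orbit, so they are pairwise distinct. By Lemma \ref{lem-orbits}(3), each prime of rank one comes from exactly two pairs $\la$ and $\la^*$. They have opposite vectors $\alpha$, so $P_{\la^*[j]}=P_{\la[-j]}$.

Let $\cF$ be the multiplicative abelian group generated by $L^*$ and symbols $\sy\la$, $\la\in\cL$, with the relations
\[
\sy\la=\vi_\la\,\sy{\la[1]}.
\]
For linear $\vi_\la$ this is the functional equation of the reciprocal gamma function, respectively of the infinite $q$-Pochhammer symbol. The group $\cF$ is the direct product of $L^*$ and a free abelian group with one generator in each string. It carries the action of $W$ given by $w\sy\la=\sy{w\la}$. For $P\in\cX$ we extend $v_P$ to a homomorphism $\cF\to\bZ$ by
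\[
v_P\sy\la=\begin{cases}1,&\text{if }P=P_{\la[j]}\text{ for some }j\ge0,\\ 0,&\text{otherwise.}\end{cases}
\]
This respects the relations, and $v_{wP}(w\Phi)=v_P(\Phi)$.

\begin{lemma}\label{lem-symbols}
Let $\Phi\in\cF$.
\begin{enumerate}
\item If $v_P(\Phi)=0$ for almost all $P\in\cX$, then $\Phi\in L^*$.
\item Let $P\in\cX$ and suppose that $s\Phi/\Phi\in L^*$ for all $s\in I_P$. Then there is $r\in L^*$ such that $\Phi/r$ is $I_P$-invariant and $v_P(\Phi/r)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi=r\prod\sy{\la_i}^{n_i}$ with $r\in L^*$ and the $\la_i$ in distinct strings. The valuation of $\Phi$ at $P_{\la_i[j]}$ equals $n_i$ for all large $j$. This proves (1).

In (2) put $I=I_P$. For $\la\in\cL$ let $J\subset I$ be the stabilizer of its string. The finite group $J$ acts on this string by translations, so it fixes every $\la[j]$. Hence $\Psi_\la=\prod_{s\in I/J}\sy{s\la}$ is well defined and $I$-invariant, and $v_P(\Psi_\la)=[I:J]\,v_P\sy\la$. If $v_P\sy\la\ne0$, then some $\vi_{\la[j]}\in L^J$ has valuation $1$ at $P$, and $J=\{e\}$ by \eqref{eq-ram}. So in all cases $|I|$ divides $v_P(\Psi_\la)$.

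The image of $\Phi$ in the permutation module $\cF/L^*$ is $I$-invariant. Therefore $\Phi=r_0\Phi_0$, where $r_0\in L^*$ and $\Phi_0$ is a product of elements $\Psi_\la^{\pm1}$. By \eqref{eq-ram} there is $r_1\in L^I$ with $v_P(r_1)=v_P(\Phi_0)$. Take $r=r_0r_1$.
\end{proof}

\begin{proposition}\label{prop-gamma}
Suppose that $U_e\subset\La_P$ for all $P\in\cX$. Then there is $\Phi\in\cF$ such that $E(P)=v_P(\Phi)$ is a divisor preserved by $U$, and $w\Phi/\Phi\in L^*$ for all $w\in W$.
\end{proposition}

\begin{proof}
Take $E$ as in Theorem \ref{thm-divisor}, supported on finitely many orbits. Consider first a $W$-orbit of primes of rank at least $2$. Each $\cM$-orbit in it is a copy of a finitely generated abelian group of rank at least $2$. After deleting finitely many edges from a Cayley graph of such a group, almost all vertices remain in one component. So by Lemma \ref{lem-almost}, $E$ is constant outside a finite subset of the $\cM$-orbit. By $G$-invariance the constant is the same on the whole $W$-orbit. Here $I_P=\{e\}$, so $v_P(K^*)=\bZ$ and each $P$-class has one element. Condition (3) of Lemma \ref{lem-preserve} becomes
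\[
v_P(u_m)+E(m^{-1}P)\ge E(P),
\]
which is unaffected by subtracting the constant. Thus we may assume that $E$ vanishes at almost all primes of rank at least $2$.

On an $\cM$-orbit $\{P_{\la[j]}\}$ of rank one, Lemma \ref{lem-almost} shows that $E(P_{\la[j]})$ has a constant value $a$ for $j\gg0$ and a constant value $b$ for $j\ll0$. The valuations of $\sy\la^a\sy{\la^*}^b$ agree with $E$ almost everywhere on this orbit and vanish on the rest of $\cX$. The product of these elements over the finitely many relevant orbits has valuation $E(P)$ for almost all $P\in\cX$. Since $\La$ is factorial, a factor from $L^*$ corrects the remaining values. The last claim follows from Lemmas \ref{lem-almost} and \ref{lem-symbols}(1).
\end{proof}

\subsection{Reduction to principal orders}
Let $\zeta:\cM\to L^*$ satisfy $\zeta_{mm'}=\zeta_m\,m(\zeta_{m'})$ and $g(\zeta_m)=\zeta_{gmg^{-1}}$ for $g\in G$. Then
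\[
\theta\Big(\sum u_m m\Big)=\sum u_m\zeta_m m
\]
is an automorphism of $\cK$ which is the identity on $K$. We call it a \emph{gauge automorphism}.

Let $\Phi$ and $E$ be as in Proposition \ref{prop-gamma}. Then $L\Phi=L^*\Phi\cup\{0\}$ is a one-dimensional $L$-space with a semilinear action of $W$. It is unramified by Lemma \ref{lem-symbols}(2). By Hilbert's Theorem 90 it contains a $G$-invariant vector $\Psi\ne0$. Any such $\Psi$ defines a gauge automorphism $\theta_\Psi$, with $\zeta_m=m\Psi/\Psi$, and
\begin{equation}\label{eq-gauge}
u\cdot(f\Psi)=\theta_\Psi(u)(f)\,\Psi\qquad(u\in\cK,\ f\in K).
\end{equation}
The function $D(P)=E(P)-v_P(\Psi)$ on $\cX$ is $G$-invariant and has finite support. By Proposition \ref{prop-module},
\begin{equation}\label{eq-D}
\theta_\Psi(U)\ \text{ maps }\ \{f\in K\mid v_P(f)\ge D(P)\text{ for all }P\in\cX\}\ \text{ into itself.}
\end{equation}

\begin{theorem}\label{thm-principal}
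Let $U$ be a Galois order of lattice type. In the multiplicative case assume that $\Ga$ is factorial. Then there are a gauge automorphism $\theta$ and a nonzero $z\in R^G$ such that $\theta(U)$ maps $\Ga[z^{-1}]$ into itself. In particular, if $R=\k$, then $\theta(U)$ is a principal Galois order.
\end{theorem}

\begin{proof}
It suffices to find $\theta$ such that $\theta(U)$ preserves $K\cap\La_F$, the ring of elements of $K$ without wandering poles. Indeed, choose a nonzero $z\in R^G$ lying in all periodic primes at which a coefficient of a generator of $\theta(U)$ has a pole. Since periodic primes are $\cM$-stable, the generators then preserve $\Ga[z^{-1}]$.

Suppose that $\Ga$ is factorial. Then there is $\omega\in K^*$ such that, for each $P\in\cX$, $v_P(\omega)$ is the least element of $v_P(K^*)$ which is at least $D(P)$. The set in \eqref{eq-D} equals $(K\cap\La_F)\omega$, and we take $\theta=\theta_{\omega\Psi}$.

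Now consider the additive case with arbitrary $G$. For $g\in G$ the element $\ve_g=g\Phi/\Phi$ has valuation $0$ on $\cX$, because $E$ is $G$-invariant. So $\ve_g\in\La_F^*=F^*$. Since $\cM$ acts trivially on $F$, the formula
\[
(mg)\star y=\ve_g^{-1}\,mg(y)\qquad(m\in\cM,\ g\in G)
\]
defines another semilinear action of $W$ on $L\Phi$. It agrees with the old one on $\cM$, it is compatible with the functions $v_P$, and now $G$ fixes $\Phi$.

We claim that the two actions agree on every $I_P$, $P\in\cX$. Let $s=mg\in I_P$. By Lemma \ref{lem-orbits}(2) and \eqref{eq-affine}, $s$ and $g$ are affine transformations of $F^n$ with the same linear part. As $s$ fixes a hypersurface pointwise, this linear part fixes a hyperplane pointwise. As $g$ has finite order, it has a fixed point, so it fixes an affine hyperplane pointwise. Thus $g\in I_Q$ for some $Q\in\cX$. By Lemma \ref{lem-symbols}(2), $\ve_g=g(r)/r$ for some $r\in L^*$ with $v_Q(r)=E(Q)\in v_Q(K^*)$. Dividing $r$ by an element of $K$, we may assume that $v_Q(r)=0$. Then $\ve_g\equiv1$ modulo $Q\La_Q$. Since $\ve_g\in F$, we get $\ve_g=1$, as claimed.

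So $L\Phi$ is unramified for the new action too. For this action \eqref{eq-gauge} and \eqref{eq-D} hold with $\Psi=\Phi$ and $D=0$, which gives the required $\theta$.
\end{proof}

\subsection{Periodic primes}
The element $z$ cannot be avoided (Example \ref{ex-centre}). To get a criterion without localization we allow modules of higher rank.

\begin{theorem}\label{thm-module}
Let $U$ be a Galois ring of lattice type, generated over $\Ga$ by $u^1,\dots,u^k$. The following are equivalent.
\begin{enumerate}
\item $U$ is a Galois order.
\item The elements $u^i$ preserve a common divisor, and for each periodic prime $P$ there is a homomorphism $\chi_P:\cM\to\bQ$ with $v_P(u^i_m)\ge\chi_P(m)$ for all $i$ and $m$.
\item $U$ has a nonzero module which is finitely generated and torsion free over $\Ga$.
\end{enumerate}
If $R=\k$, the module in (3) can be chosen of rank one.
\end{theorem}

\begin{proof}
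Assume (3). Each $a\in U_e$ acts $\Ga$-linearly on the module, so $p(a)$ annihilates it for some monic $p\in\Ga[T]$. Since $p(a)\in K$ and the module is nonzero and torsion free, $p(a)=0$. Hence $a\in\Ga$, and (1) follows from Theorem \ref{thm-FO}.

Assume (1). The divisor exists by Theorem \ref{thm-divisor}. Let $P$ be periodic. Since $P$ is $\cM$-stable and the $P$-classes have one element, $\La_PU$ is an $\cM$-graded subring of $L*\cM$, by Lemma \ref{lem-classes}(3). List the nonzero terms of all the $u^i$ as $a_jm_j$. Suppose that $\prod m_j^{n_j}=e$ with integers $n_j\ge0$. Then $a=\prod(a_jm_j)^{n_j}$ lies in $L\cap\La_PU$, together with all its powers. By Lemma \ref{lem-bounded},
\[
\sum n_jv_P(a_j)=v_P(a)\ge0 .
\]
By Farkas' lemma over $\bQ$, this is exactly the condition for the system $\chi(m_j)\le v_P(a_j)$ to have a solution $\chi\in\Hom(\cM,\bQ)$. This proves (2).

Assume (2). By Theorem \ref{thm-divisor}, Proposition \ref{prop-gamma} applies. Let $\Phi,E,\Psi,\zeta,D$ be as in \eqref{eq-gauge} and \eqref{eq-D}. We may take $\chi_P=0$ for almost all $P$. For periodic $P$ put $\psi_P(m)=\chi_P(m)+v_P(\zeta_m)$. These are homomorphisms $\cM\to\bQ$, they vanish for $P$ outside a finite $G$-stable set $\Sigma$, and
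\begin{equation}\label{eq-slope}
v_P(u_m\zeta_m)\ge\psi_P(m)\qquad(u\in U,\ m\in\cM),
\end{equation}
because this inequality passes from the generators to sums and products. The left side does not change when $(P,m)$ is replaced by $(gP,gmg^{-1})$. Averaging over $G$, we may therefore assume that $\psi_{gP}(gmg^{-1})=\psi_P(m)$.

Let $G_0$ be the kernel of the action of $G$ on $R$. Each $\psi_P$ is $G_0$-invariant, so it extends to a homomorphism $\cM\rtimes G_0\to\bQ$ vanishing on $G_0$. The elements of $\cM\rtimes G_0$ on which all $\psi_P$ take integer values form a normal subgroup $W_1$ of finite index in $W$. It acts trivially on $F$. Define
\[
\rho:W_1\to F^*,\qquad \rho(w)=\prod_{P\in\Sigma}\pi_P^{-\psi_P(w)} .
\]
Let $B$ be the semilinear representation of $W$ over $F$ induced from $\rho$. It has a basis $\{b_i\}$ indexed by representatives $w_i$ of $W/W_1$, and
\[
w(b_i)=w_j\big(\rho(w_j^{-1}ww_i)\big)\,b_j\qquad\text{if }ww_i\in w_jW_1 .
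\]
We need two properties of $B$.
\begin{itemize}
\item[(a)] For $P\in\cX$ the group $I_P$ acts trivially on $B$. Indeed, its elements and their conjugates lie in $\cM\rtimes G_0$ and have finite order. So they are annihilated by all $\psi_Q$, $Q\in\Sigma$.
\item[(b)] For periodic $P$ there is a constant $\kappa_P$, equal to $0$ if $P\notin\Sigma$, such that the matrix entries of every $m\in\cM$ have valuation at least $-\psi_P(m)-\kappa_P$ at $P$. For $P\notin\Sigma$ this is clear. For $P\in\Sigma$, an element $m\in\cM\cap W_1$ acts diagonally, with entries of valuation $-\psi_{w_i^{-1}P}(w_i^{-1}mw_i)=-\psi_P(m)$, and $\cM\cap W_1$ has finite index in $\cM$.
\end{itemize}

Put $V=L\Phi\otimes_FB$ and $v_P(\sum y_i\Psi\otimes b_i)=\min_iv_P(y_i\Psi)$ for $P\in\cX$. By (a), $V$ is unramified. By Galois descent $V^G\neq0$. Any vector of $V^G$ satisfies almost all the inequalities defining $V(E)$, so a nonzero element of $\Ga$ multiplies it into $V(E)$. Choose $0\ne y=\sum y_i\Psi\otimes b_i\in V(E)$. For $u\in U$ consider the coordinates of
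\[
u\cdot y=\sum_{m,i}u_m\zeta_m\,m(y_i)\,\Psi\otimes m(b_i)
\]
in the basis $\Psi\otimes b_i$. At a wandering prime $P$ their valuations are at least $D(P)$, by Proposition \ref{prop-module}. At a periodic prime they are at least $\min_iv_P(y_i)-\kappa_P$, by \eqref{eq-slope} and (b). These bounds do not depend on $u$ and vanish for almost all $P$. So all the coordinates lie in $\delta^{-1}\La$ for a fixed nonzero $\delta\in\La$. Hence $U\cdot y$ is finitely generated and torsion free over $\Ga$, which proves (3). If $R=\k$, then $W_1=W$ and $V$ has dimension one.
\end{proof}

\section{Gelfand-Kirillov dimension of Galois orders}

\textit{In this section $\cM$ is virtually abelian, $n=\gro(\cM)$ is the rank of $A$, and $d=\gkdim\Ga$.} Fix finite dimensional subspaces $\Ga_1\subset U_1$ which contain $1$ and generate the $\k$-algebras $\Ga$ and $U$ respectively. Put $\Ga_N=(\Ga_1)^N$ and $U_N=(U_1)^N$. The letter $\kappa$ stands for various positive integers independent of $N$.

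\begin{theorem}\label{thm-gk}
Let $U$ be a Galois ring.
\begin{enumerate}
\item $\gkdim U\ge d+n$. If some element of $U_e$ has a pole at a wandering prime, then $\gkdim U\ge d+n+1$.
\item If $U$ is of lattice type and $U_e\subset\La_P$ for all $P\in\cX$, then $\gkdim U=d+n$.
\end{enumerate}
\end{theorem}

For locally finite actions the first inequality is contained in \cite[Theorem 6.1]{FO}. For (2) we need to know that an operator with small support is determined by its values on functions of small degree.

\begin{lemma}\label{lem-interpolation}
Let $U$ be of lattice type and $S_N=[-N,N]^n\subset\bZ^n=\cM$. There is $\kappa$ such that, for all $N\ge1$, the restrictions of the elements of $S_N$ to $\Ga_{\kappa N}$ are linearly independent over $L$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the generating set of $\La$ which consists of finitely many generators of $R$, the $x_i$ and, in the multiplicative case, the $x_i^{-1}$. Let $\La_N$ be the span of the products of at most $N$ elements of $\Xi$. If $c_1=1,c_2,\dots,c_l$ generate the $\Ga$-module $\La$, then by induction $\La_N\subset\sum_i\Ga_{\kappa N}c_i$. Hence the $\Ga$-linear map $\sum_{g\in G}g$ sends $\La_N$ into $\Ga_{\kappa N}$, for a larger $\kappa$.

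By \eqref{eq-affine}, for $a\in\Xi$ the set $Z_a=\{w(a)\mid w\in S_NG\}$ has $O(N)$ elements. For $m\in S_N$ put
\[
\Theta_m=\prod_{a\in\Xi}\ \prod_{b\in Z_a\setminus\{m(a)\}}(1\otimes a-b\otimes1)\ \in\ L\otimes_\k\La_{\kappa N}.
\]
For $w\in S_NG$ the evaluation $l\otimes a\mapsto l\,w(a)$ annihilates $\Theta_m$ if and only if $w\ne m$. Therefore the element $\sum_{g\in G}(1\otimes g)\Theta_m$ of $L\otimes_\k\Ga_{\kappa N}$ has nonzero evaluation at $m$ and zero evaluation at the other elements of $S_N$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gk}]
(1) A generating subspace of a domain contains a transcendence basis. Hence $\dim\Ga_N\ge N^d/d!$, and for every prime $Q$ the image of $\Ga_N$ in $\La/Q$ has dimension at least $N^{d-1}/(d-1)!$.

Choose a total order on the group $A$. Every nonzero element of $L*A$ then has a leading term $la$, with $l\in L^*$ and \emph{exponent} $a\in A$. Leading terms are multiplicative. The exponents of the elements $\ga_a[a]\in U$, $a\in A$, meet every $G$-orbit in $A$. Since $A$ is not a finite union of subgroups of smaller rank, there are $u_1,\dots,u_n\in U\cap(L*A)$ with independent exponents $a_1,\dots,a_n$. For $\nu\in\{N+1,\dots,2N\}^n$ let $l_\nu a^\nu$ be the leading term of $u_1^{\nu_1}\cdots u_n^{\nu_n}$. The exponents $a^\nu$ are distinct, so the sum of the spaces $\Ga_Nu_1^{\nu_1}\cdots u_n^{\nu_n}\subset U_{\kappa N}$ is direct. This gives $\gkdim U\ge d+n$.

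Now let $f\in U_e$ have a pole at $Q\in\cX$. The commuting elements $a_i$ generate a subgroup of finite index in $W$, so $Q$ has an infinite orbit under one of them, say $a_1$. Replacing $Q$ by the last pole of $f$ on this orbit, we may assume that $f$ has no pole at $a_1^tQ$ for $t>0$. Put $f_j=a_1^j(f)$ and $Q_j=a_1^jQ$. Then $f_j$ has a pole at $Q_j$, while $f_i$ has none there for $i<j$. For each $j$ choose at least $N^{d-1}/(d-1)!$ elements $\ga_{ji}\in\Ga_N$ which are linearly independent modulo $Q_j$.

The functions $\ga_{ji}f_j^k$, $1\le j,k\le N$, are linearly independent over $\k$. Indeed, in a nontrivial linear combination take the lexicographically largest pair $(j,k)$ which occurs. The sum of the terms with this pair has valuation $k\,v_{Q_j}(f_j)<0$ at $Q_j$, and every other term has larger valuation. The element
\[
\ga_{ji}\,u_1^{j}\,f^k\,u_1^{\nu_1-j}u_2^{\nu_2}\cdots u_n^{\nu_n}\in U_{\kappa N}
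\]
has leading term $\ga_{ji}f_j^k\,l_\nu a^\nu$. So these elements are linearly independent as well. There are at least $N^{n+2}N^{d-1}/(d-1)!$ of them, hence $\gkdim U\ge d+n+1$.

(2) Take $\Psi$ and $D$ as in \eqref{eq-D}. Multiplying $\Psi$ by a nonzero element of $\Ga$, we may assume that $D\le0$. Replace $U$ by $\theta_\Psi(U)$. Then $v_P(u(1))\ge D(P)$ for all $u\in U$ and $P\in\cX$.

Let $Z$ be a normal projective variety containing $\Spec R$ as a dense open subset. The group $\cM$ acts on the $d$-dimensional variety $Y=Z\times(\mathbb P^1)^n\supset\Spec\La$. It stabilizes every prime divisor of $Y$ which does not come from $\cX$. Along such a divisor, the order of the pole of a coefficient of an element of $U_N$ is at most $N$ times the largest order of a pole occurring in $U_1$. Hence there is an effective divisor $\Delta$ on $Y$, in the usual sense, such that
\[
u(1)\in H^0(Y,\mathcal O_Y(N\Delta))\qquad\text{for all }u\in U_N,\ N\ge1 .
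\]
Enlarging $\Delta$ to a hypersurface section, we see that these spaces have dimension $O(N^d)$.

All elements of $U_N$ are supported in a box $S=S_{\kappa N}$. By Lemma \ref{lem-interpolation}, after enlarging $\kappa$ there are $\ga^{(1)},\dots,\ga^{(|S|)}\in\Ga_{\kappa N}$ for which the matrix $(m(\ga^{(i)}))_{m\in S,\,i}$ is invertible. The $\k$-linear map
\[
u\longmapsto\big(u(\ga^{(i)})\big)_i=\big((u\ga^{(i)})(1)\big)_i
\]
is then injective on $U_N$. It has $O(N^n)$ components, each with values in $H^0(Y,\mathcal O_Y((\kappa+1)N\Delta))$. Thus $\dim U_N=O(N^{d+n})$.
\end{proof}

\begin{corollary}\label{cor-gk}
For a Galois ring $U$ of lattice type the following are equivalent.
\begin{enumerate}
\item $\gkdim U=d+n$.
\item $\gkdim U<d+n+1$.
\item $U[z^{-1}]$ is a Galois order over $\Ga[z^{-1}]$ for some nonzero $z\in R^G$.
\end{enumerate}
If the coefficients of the generators of $U$ have no poles at periodic primes, in particular if $R=\k$, then these conditions hold if and only if $U$ is a Galois order.
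\end{corollary}

\begin{proof}
By Theorem \ref{thm-gk}, each of (1) and (2) says that $U_e$ has no wandering poles. By Theorem \ref{thm-FO}, (3) says that $U_e\subset\Ga[z^{-1}]$ for some $z$, which excludes wandering poles. Conversely, periodic primes are $\cM$-stable, so every periodic pole of an element of $U_e$ is a pole of a coefficient of a generator. If $U_e$ has no wandering poles, then any $z$ lying in these finitely many primes satisfies (3). If there are no such primes, take $z=1$.
\end{proof}

\section{Examples of Galois rings and orders}\label{sec-examples}

\subsection{General linear Lie algebras}
In the realization of $U(\mathfrak{gl}_r)$ as a Galois ring in \cite[Section 7]{FO}, $\La$ is the polynomial ring in $x_{ki}$, $1\le i\le k\le r$, and $\cM$ shifts the variables with $k<r$. This is the additive case with $R=\k[x_{r1},\dots,x_{rr}]$. The denominators of the generators are products of differences $x_{ki}-x_{kj}$ with $k<r$, so they have no periodic prime factors. Since $d+n=r^2=\gkdim U(\mathfrak{gl}_r)$, Corollary \ref{cor-gk} recovers the theorem of \cite{FO} that $U(\mathfrak{gl}_r)$ is a Galois order, by a count of dimensions alone.

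\subsection{Orders of rank one lattices}
In the next two examples $G=\{e\}$ and $\cM$ is generated by the shift $\sigma(x)=x+1$.

\begin{example}
Let $U$ be generated over $\k[x]$ by $(x\sigma)^{\pm1}$. Since $(x\sigma)^{-1}$ lowers the degree of rational functions, $U$ preserves no nonzero fractional ideal. It does preserve the divisor which equals $1$ at the primes $(x+j)$, $j=0,1,2,\dots$, and $0$ elsewhere. So divisors of infinite support are needed in Theorem \ref{thm-divisor}. Here $\Phi=\sy{(1,x)}$ is the reciprocal gamma function and $\theta(x\sigma)=\sigma$.
\end{example}

\begin{example}\label{ex-centre}
Let $R=\k[z]$, and let $U$ be generated over $\La=R[x]$ by $(z\sigma^2)^{\pm1}$, $z\sigma$ and $\sigma^{-1}$. Condition (2) of Theorem \ref{thm-module} holds with $E=0$ and $\chi_{(z)}(\sigma)=1/2$, so $U$ is a Galois order. For every gauge automorphism $\theta$, the coefficient of the unit $\theta(z\sigma^2)$ has odd valuation at $(z)$. Hence $\theta(U)$ is never principal, and the localization in Theorem \ref{thm-principal} is necessary.
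\end{example}

\subsection{Orders which are not of lattice type}

\begin{example}
Let $G=\{e\}$, and let $\cM\subset\Aut\k[x,y]$ be generated by $\sigma:(x,y)\mapsto(x,y+2x)$ and $\tau:(x,y)\mapsto(x+2y,y)$. By Sanov's theorem $\cM$ is free on these generators. Its subgroups of finite index are Zariski dense in $SL_2$, so there are no periodic primes. By freeness there is a gauge automorphism $\theta$ with $\zeta_\sigma=x$ and $\zeta_\tau=1$. The Galois order $\theta(\k[x,y]*\cM)$ contains $x^{-1}\sigma^{-1}$, which lowers the valuation at the $\sigma$-stable prime $(x)$. So it preserves no divisor, and Corollary \ref{cor-criterion} fails for free groups.
\end{example}

\begin{example}
Let $\La=\k[x]$ and $G=\{e\}$. Let $\cM$ be generated by $s(x)=-x$ and the shifts $\tau_a(x)=x+a$, $a\in\bZ+\bZ\sqrt2$. Then $d+n=3$ and there are no periodic primes. The ring $U$ generated by $\La$, $\cM$ and $\partial=x^{-1}(1-s)$ is a principal Galois order. The elements
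\[
\tau_a\partial\tau_b=(x+a)^{-1}\tau_{a+b}-(x+a)^{-1}\tau_as\tau_b
\]
are linearly independent over $\k$, as their first terms show. Letting $a$ and $b$ run over a box of side $N$, we get $\gkdim U\ge4$. So Theorem \ref{thm-gk}(2) does not extend to all virtually abelian groups, even for principal orders and locally finite actions.
\end{example}

\begin{thebibliography}{FHJS}

\bibitem[AP]{AP} S. A. Abramov, M. Petkov\v sek, \emph{On the structure of multivariate hypergeometric terms}, Adv. in Appl. Math. 29 (2002), 386--411.

\bibitem[B]{B} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem[DFO]{DFO} Yu. Drozd, V. Futorny, S. Ovsienko, \emph{Harish-Chandra subalgebras and Gelfand-Zetlin modules}, in: Finite Dimensional Algebras and Related Topics, Kluwer, 1994, 79--93.

\bibitem[FHJS]{FHJS} V. Futorny, J. T. Hartwig, E. C. Jauch, J. Schwarz, \emph{Galois rings: ring-theoretic properties and applications to Coulomb branches and affine Hecke algebras}, arXiv:2507.10782.

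\bibitem[FMO]{FMO} V. Futorny, A. Molev, S. Ovsienko, \emph{The Gelfand-Kirillov conjecture and Gelfand-Tsetlin modules for finite $W$-algebras}, Adv. Math. 223 (2010), 773--796.

\bibitem[FO]{FO} V. Futorny, S. Ovsienko, \emph{Galois orders}, arXiv:math/0610069; published as \emph{Galois orders in skew monoid rings}, J. Algebra 324 (2010), 598--630. Statement numbers refer to the arXiv version.

\bibitem[H]{H} J. T. Hartwig, \emph{Principal Galois orders and Gelfand-Zeitlin modules}, Adv. Math. 359 (2020), 106806; arXiv:1710.04186.

\bibitem[KL]{KL} G. R. Krause, T. H. Lenagan, \emph{Growth of Algebras and Gelfand-Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem[Ra]{Ra} E. M. Rains, \emph{Elliptic double affine Hecke algebras}, arXiv:1709.02989.

\bibitem[Sch]{Sch} J. Schwarz, \emph{Characteristic free Galois rings and generalized Weyl algebras}, arXiv:2601.10346.

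\bibitem[Se]{Se} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem[We]{We} B. Webster, \emph{Gelfand-Tsetlin modules in the Coulomb context}, arXiv:1904.05415.

\end{thebibliography}

\end{document}
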